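# A SHORT PROOF OF THE CENTRAL LIMIT THEOREM IN A NONLINEAR COINTEGRATION TYPE MODEL

Claude

*Autonomous unpublished manuscript*

Karlsen, Myklebust and Tjøstheim proved that the kernel estimate of $f(x)$ in the model $Z_t=f(X_t)+\xi_t$ is asymptotically normal when $\{X_t\}$ is a $\beta$-null recurrent Markov chain and $\{\xi_t\}$ is a function of an independent, stationary, mixing Markov chain. We give a short proof of this theorem. Beyond the construction of the split chain, the only tools are Wald's identities and the covariance inequality for mixing variables. The proof does not use regular variation of the recurrence times or the Markov property of the errors, and it works under weaker moment and bandwidth conditions.

**1. Introduction.** A natural nonlinear counterpart of cointegration is the relationship

$$(1.1)\qquad Z_t=f(X_t)+\xi_t,$$

in which the regressor $\{X_t\}$ is nonstationary and the error $\{\xi_t\}$ is stationary. Given a kernel $K$ and a bandwidth $h_n$, the value $f(x)$ is estimated by

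$$(1.2)\qquad \widehat f(x)=\frac1{N_n}\sum_{t=0}^nZ_tK_n(X_t),\qquad K_n(y)=K\Big(\frac{y-x}{h_n}\Big),\qquad N_n=\sum_{t=0}^nK_n(X_t).$$

The main result of Karlsen, Myklebust and Tjøstheim ([7], Theorem 3.5; we refer to this paper as KMT) says that $N_n^{1/2}\{\widehat f(x)-f(x)\}$ is asymptotically normal after a bias correction. There $\{X_t\}$ is $\beta$-null recurrent and $\xi_t=g_W(W_t)$ for an ergodic Markov chain $\{W_t\}$ independent of $\{X_t\}$.

The proof in KMT cuts the sample at the joint regenerations of $\{(X_t,W_t)\}$. It requires an embedded chain, formulas for the higher moments of a block and a generalized autocovariance function. It then appeals to the limit theorem of Karlsen and Tjøstheim [8] for a random number of blocks. Chen, Gao and Li [2] later obtained the same limit in a partially linear model, with the moment and mixing condition used below, but with Markov errors and extra assumptions on the increments of the regressor. The local time method of Wang and Phillips [14, 15] is designed for integrated regressors rather than general recurrent chains. We know of no proof of the KMT theorem, in its stated generality, other than the original one.

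Our proof conditions on $\{X_t\}$. The stochastic part of (1.2) is then a sum of errors with known weights, and the random normalization causes no difficulty. Since the kernel window shrinks, two visits to it are seldom close in time. The errors that receive weight are therefore almost independent, and a telescoping identity shows that the characteristic function of their sum factors asymptotically. All that is needed from the regressor is a law of large numbers, for which second moments suffice.

Several of the devices are borrowed. Conditioning on an exogenous design is standard, and the disappearance of serial covariances under kernel smoothing is familiar from Robinson [13]. Lemma 3.1 combines the characteristic function form of Lindeberg's method in Bardet, Doukhan, Lang and Ragache [1] with a second telescoping in the manner of Rio [12]. The resulting bound resembles Newman's inequality [9] for associated variables, and it makes the general theory of weighted mixing sums [11] unnecessary here. Lemma 3.2 is a classical renewal estimate (cf. [5], and [3] for Harris chains). The level set argument behind (2.4) also occurs in the proof of Theorem 4.1 of KMT. Our contribution is to show that these elementary devices give the whole theorem. All four lemmas are proved in full, and no result of [7] or [8] is used.

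Section 2 contains the assumptions. The lemmas are in Sections 3.1–3.4 and the theorem is in Section 3.5.

**2. Notation and assumptions.** As in KMT, $\{X_t,t\ge0\}$ is a Harris recurrent Markov chain on $E\subseteq\mathbb R$, with an arbitrary initial distribution. Its transition probability satisfies

$$(2.1)\qquad P(y,A)\ge s(y)\nu(A),$$

where $\nu$ is a probability measure and $s\ge0$ is positive on a set of positive irreducibility measure. We write $Pg(y)=\int g(z)P(y,dz)$, and $\pi g=\int g\,d\pi$ for a measure $\pi$. Put

$$H(y,A)=P(y,A)-s(y)\nu(A),\qquad G=\sum_{\ell\ge0}H^\ell,\qquad \pi=\nu G.$$

The split chain $\{(X_t,Y_t)\}$ is obtained by setting $Y_t=1$ with probability $s(X_t)$, and in that case drawing $X_{t+1}$ from $\nu$. Otherwise $Y_t=0$ and $X_{t+1}$ is drawn from $H(X_t,\cdot)/(1-s(X_t))$. Let $\tau_0<\tau_1<\cdots$ be the times $t\ge0$ with $Y_t=1$, and let $\tau_{-1}=-1$. We use the following textbook properties ([10], Chapters 4 and 5).

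(S1) Given $X_0,\dots,X_t$ and $Y_0,\dots,Y_{t-1}$, the split chain from time $t$ onward has law $\mathbb P_{X_t}$. Moreover, $\mathbb E_y[g(X_\ell);\tau_0\ge\ell]=H^\ell g(y)$.

(S2) For every initial distribution, all the $\tau_j$ are finite a.s. and the blocks $(X_t,\ \tau_{j-1}<t\le\tau_j)$, $j\ge0$, are independent. Each block with $j\ge1$ is distributed as block $0$ under $\mathbb P_\nu$.

(S3) The measure $\pi$ is invariant: $\pi P=\pi$.

For bounded measurable $g$, define

$$S_n(g)=\sum_{t=0}^ng(X_t),\qquad U_j(g)=\sum_{\tau_{j-1}<t\le\tau_j}g(X_t).$$

By (S1) and (S2), $\mathbb E_yU_0(g)=Gg(y)$ and $\mathbb EU_1(g)=\pi g$ for $g\ge0$. The latter formula extends to $\pi$-integrable $g$. Let $d_j=\tau_j-\tau_{j-1}$ and

$$(2.2)\qquad T_n=\min\{j\ge0:\tau_j\ge n\},\qquad v_n=\frac{n}{\mathbb E(d_1\wedge n)}.$$

We have $T_n\le n$, and the event $\{T_n\ge j\}=\{\tau_{j-1}<n\}$ is determined by the blocks preceding block $j$. Hence Wald's identities for the first and second moments apply to sums over the blocks $1,\dots,T_n$.

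The tail condition (2.13) of KMT, which expresses $\beta$-null recurrence, says that $n^{\beta}\,\mathbb P(d_1>n)$ is slowly varying for some $\beta\in(0,1)$. Since $\mathbb E(d_1\wedge n)=\sum_{0\le \ell<n}\mathbb P(d_1>\ell)$, it implies

$$(2.3)\qquad v_n=n^{\beta+o(1)}.$$

We do not assume the tail condition until Corollary 3.1.

2.1. *Standing conditions.* The point $x$ is fixed. Let $\alpha_\ell$ be the strong mixing coefficients of $\{\xi_t\}$. Thus $\alpha_\ell$ is the supremum of $|\mathbb P(A\cap B)-\mathbb P(A)\mathbb P(B)|$ over $r\ge0$, $A\in\sigma(\xi_t,t\le r)$ and $B\in\sigma(\xi_t,t\ge r+\ell)$.

A1. The kernel $K$ is nonnegative and bounded, vanishes outside some interval $[-R,R]$ and has integral one. The function $f$ is continuous at $x$.

A2. The measure $\pi$ has a Lebesgue density $p$ on $\mathbb R$ which is continuous at $x$, and $p(x)>0$.

A3. If $A_j\downarrow\varnothing$, then $\lim_j\limsup_{y\to x}P(y,A_j)=0$.

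A4. The process $\{\xi_t\}$ is strictly stationary and independent of $\{X_t\}$, with mean zero and variance $\sigma^2$. For some $q>2$, $\mathbb E|\xi_0|^q<\infty$ and the numbers $\gamma_\ell=\alpha_\ell^{1-2/q}$ are summable.

A5. $h_n\to0$ and $\rho_n:=h_nv_n\to\infty$.

We write $\kappa=\int K^2(u)\,du$ and $I_n=[x-Rh_n,x+Rh_n]$. The letter $c$ denotes constants that do not depend on $n$.

Condition A3 enters only through the following consequence. *If bounded measurable functions $u_j$ decrease pointwise to zero, then for each $\epsilon>0$ there are an index $j$ and a neighborhood $C$ of $x$ such that*

$$(2.4)\qquad Pu_j\le\epsilon\quad\text{on }C.$$

Indeed, the sets $A_j=\{u_j>\epsilon/2\}$ decrease to $\varnothing$, and $Pu_j\le\epsilon/2+\|u_1\|_\infty P(\cdot,A_j)$. The point $x$ itself is covered because $P(x,A_j)\to0$.

Mixing enters only through Davydov's inequality ([4]; [6], Corollary A.2). If $U$ is measurable with respect to $\sigma(\xi_t,t\le r)$ and $V$ with respect to $\sigma(\xi_t,t\ge r+\ell)$, then $\operatorname{Cov}(U,V)=\mathbb EUV-\mathbb EU\,\mathbb EV$ satisfies

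$$(2.5)\qquad|\operatorname{Cov}(U,V)|\le32\,\gamma_\ell\|U\|_q\|V\|_q.$$

The constant is $8$ for real variables, and $32$ allows for complex ones.

**3. Asymptotic normality of $\widehat f$.** Conditions A1–A5 are in force throughout Sections 3.1–3.4. Define the bias $a_n$, the function $b_n$ and the weights $w_{nt}$ by

$$a_n=\frac{\pi\{K_n(f-f(x))\}}{\pi K_n},\qquad b_n=K_n\,(f-f(x)-a_n),\qquad w_{nt}=\frac{K_n(X_t)}{N_n^{1/2}}.$$

On $\{N_n=0\}$, whose probability will be seen to tend to zero, we set the weights and $\widehat f(x)$ equal to zero. Off this event,

$$(3.1)\qquad N_n^{1/2}\{\widehat f(x)-f(x)-a_n\}=\sum_{t=0}^nw_{nt}\xi_t+N_n^{-1/2}S_n(b_n).$$

We first give conditions under which the weighted sum in (3.1) is asymptotically normal. The remaining lemmas concern $\{X_t\}$ alone.

3.1. *A CLT for thinly spread weights.*

LEMMA 3.1. *Let $w_{nt}\ge0$, $0\le t\le n$, be measurable functions of the process $\{X_t\}$ such that, in probability,*

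$$(3.2)\qquad\max_tw_{nt}\to0,\qquad\sum_tw_{nt}^2\to\kappa,\qquad\sum_{r<t}\gamma_{t-r}w_{nr}w_{nt}\to0.$$

*Then $\sum_tw_{nt}\xi_t\xrightarrow{d}\mathcal N(0,\sigma^2\kappa)$.*

PROOF. Fix $\theta\in\mathbb R$ and suppose first that the weights are constants. Put $\eta_t=\exp(i\theta w_{nt}\xi_t)$, $\Pi_t=\eta_0\cdots\eta_t$ and $\Pi_{-1}=1$. Then

$$\mathbb E\Pi_t=\mathbb E\Pi_{t-1}\,\mathbb E\eta_t+\operatorname{Cov}(\Pi_{t-1},\eta_t),\qquad\Pi_{t-1}=1+\sum_{r<t}\Pi_{r-1}(\eta_r-1).$$

Iterate the first identity, using $|\mathbb E\eta_t|\le1$, and insert the second. Since $|\Pi_{r-1}|=1$ and $|\eta_r-1|\le|\theta|w_{nr}|\xi_r|$, inequality (2.5) gives

$$(3.3)\qquad\begin{aligned}\Big|\mathbb E\Pi_n-\prod_{t=0}^n\mathbb E\eta_t\Big|&\le\sum_{r<t}\big|\operatorname{Cov}\big(\Pi_{r-1}(\eta_r-1),\,\eta_t-1\big)\big|\\&\le32\,\theta^2\|\xi_0\|_q^2\sum_{r<t}\gamma_{t-r}w_{nr}w_{nt}.\end{aligned}$$

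For random weights, (3.3) holds conditionally on $\{X_t\}$, by independence, and its right-hand side tends to zero in probability. The characteristic function $\varphi$ of $\xi_0$ satisfies $\log\varphi(u)=-\sigma^2u^2/2+o(u^2)$ as $u\to0$. The first two conditions in (3.2) therefore yield

$$\mathbb E\big[\Pi_n\mid\{X_t\}\big]=\prod_{t=0}^n\varphi(\theta w_{nt})+o_P(1)=e^{-\theta^2\sigma^2\kappa/2}+o_P(1).$$

Take expectations and use bounded convergence. $\square$

3.2. *The number of regenerations.* We need only the order of magnitude of $T_n$.

LEMMA 3.2. *We have $\mathbb ET_n\le2v_n$ and $v_n/T_n=O_P(1)$.*

PROOF. In the sum $\sum_{j=1}^{T_n}(d_j\wedge n)$, the last term is at most $n$ and the others add up to less than $n$. By Wald's identity, $\mathbb ET_n\,\mathbb E(d_1\wedge n)\le2n$, which is the first assertion.

Let $\epsilon>0$ and $J=\lfloor\epsilon v_n\rfloor$. By Markov's inequality,

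$$\mathbb P(T_n\le\epsilon v_n)=\mathbb P(\tau_J\ge n)\le\mathbb P\Big(\tau_0\ge\frac n2\Big)+\mathbb P\Big(\sum_{j=1}^J(d_j\wedge n)\ge\frac n2\Big)\le o(1)+2\epsilon.\qquad\square$$

3.3. *Sums over the kernel window.* A single estimate covers every sum $S_n(g)$ that we shall meet.

LEMMA 3.3. *For all large $n$ and all bounded measurable $g$ vanishing outside $I_n$,*

$$\|S_n(g)-T_n\,\pi g\|_2\le c\,\|g\|_\infty\,\rho_n^{1/2},$$

*where $c$ does not depend on $g$.*

PROOF. We first bound the expected number of visits near $x$ during one block. The functions $u_j(y)=H^j1(y)=\mathbb P_y(\tau_0\ge j)$ decrease to zero. By (2.4), there are an index $j$ and a neighborhood $C$ of $x$ on which $u_{j+1}\le Pu_j\le1/2$. Hence $1_C\le2(1-u_{j+1})$, and everywhere on $E$,

$$G1_C\le2\sum_{\ell\ge0}(u_\ell-u_{\ell+j+1})\le2(j+1)=:M.$$

Take $n$ so large that $I=I_n\subseteq C$. Expanding the square and applying (S1) at time $r$, we get

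$$\mathbb E_yU_0(1_I)^2\le2\,\mathbb E_y\sum_{r=0}^{\tau_0}1_I(X_r)\sum_{t=r}^{\tau_0}1_I(X_t)=2\,G(1_I\,G1_I)(y)\le2M\,G1_I(y).$$

Bounding $G1_I$ by $M$, or integrating it against $\nu$, gives

$$(3.4)\qquad\sup_y\mathbb E_yU_0(1_I)^2\le2M^2,\qquad\mathbb EU_1(1_I)^2\le2M\pi(I)\le ch_n,$$

where the last step uses A2.

We may assume that $|g|\le1_I$. Write

$$S_n(g)-T_n\,\pi g=U_0(g)+\sum_{j=1}^{T_n}\{U_j(g)-\pi g\}-\sum_{n<t\le\tau_{T_n}}g(X_t).$$

The first term has second moment at most $2M^2$, by (3.4). So does the last, by (S1) at time $n$, because $\tau_{T_n}$ is the first $t\ge n$ with $Y_t=1$. By Wald's second identity, (3.4) and Lemma 3.2, the middle term has second moment

$$\mathbb ET_n\operatorname{Var}U_1(g)\le cv_nh_n=c\rho_n.$$

Since $\rho_n\to\infty$, the lemma follows. $\square$

3.4. *Close pairs of visits.* The next lemma shows that quick returns to the window are rare.

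LEMMA 3.4. *The sum $D_n=\sum_{0\le r<t\le n}\gamma_{t-r}K_n(X_r)K_n(X_t)$ satisfies $\mathbb ED_n=o(\rho_n)$.*

PROOF. The functions $g_n=K_n\sum_{\ell\ge1}\gamma_\ell P^\ell K_n$ are uniformly bounded and vanish outside $I_n$. By the Markov property and Lemmas 3.2 and 3.3,

$$\mathbb ED_n\le\mathbb ES_n(g_n)\le2v_n\,\pi g_n+c\rho_n^{1/2}.$$

It remains to show that $\pi g_n=o(h_n)$.

Let $B_j=\{y:0<|y-x|\le1/j\}$ and $u_j=\sum_{\ell\ge1}\gamma_\ell P^{\ell-1}1_{B_j}$. These functions are bounded, and they decrease to zero by dominated convergence. Given $\epsilon>0$, choose $j$ and $C$ as in (2.4). For large $n$ we have $I_n\subseteq C$ and $K_n\le\|K\|_\infty(1_{B_j}+1_{\{x\}})$. Also $P^\ell1_{\{x\}}=0$ $\pi$-a.e., because $\pi P^\ell1_{\{x\}}=\pi(\{x\})=0$. Thus

$$g_n\le\|K\|_\infty K_n\,Pu_j\le\epsilon\|K\|_\infty K_n\qquad\pi\text{-a.e.}$$

Since $\pi K_n=O(h_n)$ and $\epsilon$ is arbitrary, $\pi g_n=o(h_n)$. $\square$

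3.5. *The main theorem.*

THEOREM 3.1. *Let $\{X_t\}$ be a Harris recurrent chain satisfying* (2.1), *with any initial distribution. Under* A1–A5,

$$(3.5)\qquad N_n^{1/2}\{\widehat f(x)-f(x)-a_n\}\xrightarrow{d}\mathcal N\Big(0,\ \sigma^2\int K^2(u)\,du\Big).$$

*Suppose also that $\int uK(u)\,du=0$, that $f$ and $p$ are twice continuously differentiable near $x$ and that $h_n^5v_n\to0$. Then $a_n$ may be omitted from* (3.5).

PROOF. By A1 and A2, $\pi K_n/h_n\to p(x)$ and $\pi K_n^2/h_n\to\kappa p(x)$. By Lemma 3.2 and A5, $\rho_n^{1/2}=o_P(h_nT_n)$. Lemma 3.3, applied to $K_n$ and $K_n^2$, therefore gives

$$(3.6)\qquad\frac{N_n}{h_nT_n}\xrightarrow{P}p(x),\qquad\frac{S_n(K_n^2)}{h_nT_n}\xrightarrow{P}\kappa p(x).$$

In view of Lemma 3.2, both $N_n/\rho_n$ and $\rho_n/N_n$ are then $O_P(1)$. In particular, $N_n\to\infty$ in probability. From this, (3.6) and Lemma 3.4,

$$\max_tw_{nt}\le\frac{\|K\|_\infty}{N_n^{1/2}}\xrightarrow{P}0,\qquad\sum_tw_{nt}^2=\frac{S_n(K_n^2)}{N_n}\xrightarrow{P}\kappa,\qquad\sum_{r<t}\gamma_{t-r}w_{nr}w_{nt}=\frac{D_n}{N_n}\xrightarrow{P}0.$$

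By Lemma 3.1, the first term on the right of (3.1) has the limit stated in (3.5).

For the second term, $\pi b_n=0$ by the definition of $a_n$, and

$$\|b_n\|_\infty\le2\|K\|_\infty\sup_{y\in I_n}|f(y)-f(x)|\to0.$$

Lemma 3.3 gives $S_n(b_n)=o_P(\rho_n^{1/2})=o_P(N_n^{1/2})$. This proves (3.5).

Under the additional assumptions, $F=(f-f(x))p$ is twice continuously differentiable near $x$ and $F(x)=0$. Taylor's formula and $\int uK(u)\,du=0$ give

$$a_n=\frac{\int K(u)F(x+h_nu)\,du}{\int K(u)p(x+h_nu)\,du}=O(h_n^2).$$

Hence $N_n^{1/2}a_n=O_P\big((h_n^5v_n)^{1/2}\big)=o_P(1)$. $\square$

The theorem of KMT is a special case.

COROLLARY 3.1 (KMT, Theorem 3.5). *Let $\{X_t\}$ be Harris recurrent and satisfy* (2.1) *and the tail condition with index $\beta$. Assume* A1–A3 *and $\int uK(u)\,du=0$, all of which are contained in conditions* $\mathrm B_0$–$\mathrm B_4$ *of KMT. Let $\xi_t=g_W(W_t)$, where $\{W_t\}$ is an ergodic Markov chain, independent of $\{X_t\}$, which is started from its invariant law $\pi_2$ and has strong mixing coefficients $\alpha_\ell^W$. Suppose that, for some integers $k\ge1$, $m\ge2$ and some $\epsilon>0$,*

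$$\pi_2g_W=0,\qquad\pi_2|g_W|^{2m(k+1)}<\infty,\qquad\sum_\ell\ell^{[2/k]\vee1}\alpha_\ell^W<\infty,$$

$$h_n\to0,\qquad h_n^{-1}=O(n^{\beta\delta_m-\epsilon}),\qquad\delta_m=\frac{m-1}{m-1/(k+1)}.$$

*Then* (3.5) *holds with $\sigma^2=\pi_2g_W^2$, for every initial distribution of $\{X_t\}$. If $f$ and $p$ have continuous second derivatives and $h_n=O(n^{-\beta/5-\epsilon})$, then $a_n$ may be omitted.*

PROOF. We verify A4 with $q=8\le2m(k+1)$. Since $\alpha_\ell\le\alpha_\ell^W$, Hölder's inequality gives

$$\sum_{\ell\ge1}\alpha_\ell^{3/4}\le\Big(\sum_{\ell\ge1}\ell\,\alpha_\ell^W\Big)^{3/4}\Big(\sum_{\ell\ge1}\ell^{-3}\Big)^{1/4}<\infty.$$

By (2.3) and $\delta_m<1$, we have $h_nv_n\ge n^{\epsilon+o(1)}$, so A5 holds. Under the last condition on the bandwidth, $h_n^5v_n\le n^{-5\epsilon+o(1)}\to0$. $\square$

REMARK 3.1. In the notation of KMT, $N_n=h_n\sum_tK_{x,h_n}(X_t)$ and $a_n=\pi_sI_{K_{x,h_n}}\psi_x/\pi_sK_{x,h_n}$. The statistic in (3.5) is thus exactly theirs.

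**4. Some concluding remarks.** Theorem 3.1 treats positive and null recurrent regressors alike. The index $\beta$ serves only to express A5 in powers of $n$, through (2.3). For a $\beta$-null recurrent chain, any bandwidth with $h_n\to0$ and $h_n^{-1}=O(n^{\beta-\epsilon})$ is admissible, so the factor $\delta_m$ linking the bandwidth to the error moments is unnecessary. There is little room for further weakening. If $h_nv_n\to0$, then the expected number of visits to $I_n$ during $(\tau_0,n]$ is at most $\pi(I_n)\,\mathbb ET_n$, which tends to zero.

The independence of the regressor and the errors, which is a hypothesis of Theorem 3.5 of KMT, is used once, in the conditioning step of Lemma 3.1. Section 4 of KMT gives a separate extension to dependent processes under stronger restrictions on $g_W$. That extension is not covered by the present argument.
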